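\documentclass[notitlepage,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bS}{\mathbf{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A Kobayashi--Ochiai theorem for Grassmannians, their hyperplane sections and their products}
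\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nef vector bundles, Grassmannians, Fano index, Mukai's conjecture}
\subjclass[2020]{14J45, 14M15, 14J60}

\begin{abstract}
We extend the Kobayashi--Ochiai characterization of projective space from line bundles to vector bundles. Let $\cE$ be a nef bundle of rank $k$ on a projective manifold $X$, with ample determinant and no trivial quotient, and suppose that $-K_X-r\det\cE$ is nef for an integer $r>k$. We show that either $\dim X\geq k(r-k+1)$, or $X$ is the Grassmannian $\Gr(k,r)$ or a hyperplane section of $\Gr(k,r+1)$. For several nef bundles on a klt pair we prove a Mukai type inequality, in which equality holds only for products of Grassmannians. No sections, stability or bound on the Picard number are assumed.
\end{abstract}
\maketitle

\section{Introduction}
Projective spaces and hyperquadrics can be recognized by comparing the tangent bundle with an ample vector bundle. The theorems of Kobayashi--Ochiai \cite{KO73} and Mori \cite{Mor79} are the first instances, and Ghosh's proof of Kov\'acs' conjecture \cite{Gho26} contains most of the later ones. It is natural to ask whether positivity can also single out Grassmannians. The bundle to compare with should then be the universal quotient bundle, which is nef but in general not ample.

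In this paper we give such a characterization, and it is purely numerical. We write $\Gr(k,r)$ for the Grassmannian of rank $k$ quotients of $\CC^r$ and $\cQ$ for its universal quotient bundle. It has dimension $k(r-k)$ and anticanonical class $r\det\cQ$. Our main theorem says that Grassmannians have the smallest possible dimension for such a relation, that a gap follows, and that the next case is again of a single type.

\begin{theorem}\label{Theorem:Main}
Let $X$ be a smooth complex projective variety of dimension $n$. Let $\cE$ be a nef vector bundle of rank $k$ on $X$ with $\det\cE$ ample and $H^0(X,\cE^\vee)=0$. Let $r>k$ be an integer such that $-K_X-r\det\cE$ is nef. If $n<k(r-k+1)$, then one of the following holds.
\begin{enumerate}[leftmargin=*]
\item $n=k(r-k)$ and $(X,\cE)\cong(\Gr(k,r),\cQ)$.
\item $n=k(r-k)+k-1$, $X$ is a smooth hyperplane section of $\Gr(k,r+1)$ in its Pl\"ucker embedding, and $\cE\cong\cQ|_X$.
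\end{enumerate}
\end{theorem}

Both families satisfy the hypotheses, and for $k=1$ both reduce to $(\PP^{r-1},\cO(1))$. The condition $H^0(X,\cE^\vee)=0$ only rules out trivial direct summands (Remark~\ref{rem:trivial}). The bound on $n$ is optimal for all $k$ and $r$: a double cover of $\Gr(k,r+1)$ branched along a smooth quadric section satisfies the remaining hypotheses and has $n=k(r-k+1)$. For $k=1$ this double cover is the hyperquadric.

The first step of the proof works for any number of bundles and on singular varieties. It gives a version of Mukai's inequality for vector bundles, together with its equality case.

\begin{theorem}\label{Theorem:Products}
Let $(X,\Delta)$ be a complex projective klt pair with $-(K_X+\Delta)$ big. For $1\leq i\leq s$, let $\cE_i$ be a nef vector bundle of rank $k_i$ on $X$ with $H^0(X,\cE_i^\vee)=0$, and let $r_i>k_i$ be an integer. If $-(K_X+\Delta)-\sum_i r_i\det\cE_i$ is nef, then
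\[
\dim X\ \geq\ \sum_{i=1}^s k_i(r_i-k_i).
\]
Equality holds if and only if $\Delta=0$ and $X\cong\prod_i\Gr(k_i,r_i)$, with $\cE_i$ the pullback of $\cQ$ from the $i$-th factor.
\end{theorem}

The tangent bundle of a Grassmannian is a tensor product of two nef bundles. This suggests the following converse, in the form of Kov\'acs' conjecture.

\begin{corollary}\label{Cor:Kovacs}
Let $X$ be a smooth complex projective variety of Picard number $1$ and dimension $kl$. Let $\cE$ and $\cF$ be nef bundles of ranks $k$ and $l$, with ample determinants and with $H^0(X,\cE^\vee)=H^0(X,\cF^\vee)=0$. If $\bigwedge^p(\cE\otimes\cF)\subseteq\bigwedge^pT_X$ for some $1\leq p\leq kl$, or $\Sym^p(\cE\otimes\cF)\subseteq\Sym^pT_X$ for some $p\geq1$, then $X\cong\Gr(k,k+l)$.
\end{corollary}

This is the analogue of the full rank case of Kov\'acs' conjecture. We do not treat subsheaves of smaller rank, nor do we classify the boundary case $n=k(r-k+1)$ of Theorem~\ref{Theorem:Main}.

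\subsection{Existing results and background}
The model for Theorem~\ref{Theorem:Main} dates from 1973.

\begin{theorem}[\cite{KO73}]\label{Thm:KO}
Let $X$ be a projective manifold of dimension $n>0$ with $-K_X=rL$ and $L$ ample. Then $r\leq n+1$. If $r=n+1$, then $(X,L)\cong(\PP^n,\cO(1))$. If $r=n$, then $X$ is a hyperquadric.
\end{theorem}

Mori \cite{Mor79}, Wahl \cite{Wah83} and Andreatta--Wi\'sniewski \cite{AW01} characterized $\PP^n$ by ample subsheaves of $T_X$. Araujo--Druel--Kov\'acs \cite{ADK08} and Druel--Paris \cite{DP13} passed to exterior and tensor powers. Taking determinants and applying \cite{DP13}, Ghosh obtained the following.

\begin{theorem}[\cite{Gho26}]
Let $X$ be a projective manifold of dimension $n$, and let $\cE$ be an ample bundle with $0\neq\bigwedge^p\cE\subseteq\bigwedge^pT_X$ for some $p\geq 1$. Then $X\cong\PP^n$, or $p=n$ and $X$ is a hyperquadric.
\end{theorem}

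Ghosh and Kov\'acs \cite{GK26} have since extended this to all Schur functors, and to products of projective spaces and hyperquadrics. Products of projective spaces are also the extremal varieties in Mukai's conjecture \cite{Muk88}, and in Gongyo's variant of it for decompositions of $-K_X$ into nef line bundles, which was settled in \cite{E+25}. For Fano manifolds, the case $k_1=\dots=k_s=1$ of Theorem~\ref{Theorem:Products} belongs to that work. All of these results lead to varieties built from projective spaces and hyperquadrics.

The standard characterizations of Grassmannians are of a different nature. They assume a geometric structure, such as a reduction of the structure group of $T_X$ \cite{HM97}, or a prescribed variety of minimal rational tangents \cite{Mok08}. To our knowledge, Theorems~\ref{Theorem:Main} and~\ref{Theorem:Products} are the first characterizations of Grassmannians of all ranks by an index condition and a nef bundle.

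Kobayashi and Ochiai determine a Hilbert polynomial from its zeros. We do this in several variables, on the flag bundle of $\cE$. The use of flag bundles to prove vanishing for Schur functors is due to Demailly \cite{Dem88}. The box of weights that occurs is the one indexing Kapranov's exceptional collection \cite{Kap84}, and the degree estimate is the familiar one for a polynomial that vanishes at all but one point of a grid \cite{AF93}. The main point is a dichotomy (Proposition~\ref{prop:dichotomy}): either the box can be enlarged, which raises the dimension bound by $k$, or the Hilbert polynomial is divisible by that of the Grassmannian.

\section{Proof of Theorem~\ref{Theorem:Main} and Theorem~\ref{Theorem:Products}}

Projective bundles and flag bundles parametrize quotients, and line bundles are written additively. We use the Kawamata--Viehweg vanishing theorem and the basepoint-free theorem for klt pairs \cite{KM98}. In particular, if $(Z,\Delta_Z)$ is a projective klt pair and $-(K_Z+\Delta_Z)$ is nef and big, then each nef line bundle on $Z$ is the pullback of an ample line bundle under a contraction $Z\to Y$ onto a normal projective variety.

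\subsection{The Hilbert polynomial of the flag bundle}
In this subsection $(X,\Delta)$, $\cE_i$, $k_i$ and $r_i$ are as in Theorem~\ref{Theorem:Products}. Set
\[
n:=\dim X,\quad d_i:=r_i-k_i,\quad c:=n-\sum_ik_id_i,\quad L_i:=\det\cE_i,\quad N:=-(K_X+\Delta)-\sum_ir_iL_i .
\]
Let $\pi:F=\Fl(\cE_1)\times_X\dots\times_X\Fl(\cE_s)\to X$ be the product of the complete flag bundles. It has dimension $n+\sum_i\binom{k_i}2$. We omit $\pi^*$ from the notation.

Let $\lambda_{i,j}$ be the determinant of the tautological rank $j$ quotient of $\cE_i$. It is nef, and $\lambda_{i,k_i}=L_i$. The pair $(F,\Delta)$ is klt, and
\begin{equation}\label{Eqn:KF}
-(K_F+\Delta)=\sum_i\Big(2\sum_{j<k_i}\lambda_{i,j}+(d_i+1)L_i\Big)+N.
\end{equation}
Consider the divisor
\[
A:=\sum_{i}\sum_{j\leq k_i}\lambda_{i,j}+N.
\]
It is the sum of a nef and $\pi$-ample divisor and the pullback of the nef and big divisor $\sum_iL_i+N$. Hence $A$ is nef and big, and so is $-(K_F+\Delta)$.

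A \emph{weight} is a tuple of integers $\beta=(\beta_{i,j})$ with $1\leq j\leq k_i$. It is \emph{dominant} if $\beta_{i,1}\geq\dots\geq\beta_{i,k_i}$ for every $i$. With $\beta_{i,k_i+1}:=0$, put
\[
M_\beta:=\sum_{i,j}(\beta_{i,j}-\beta_{i,j+1})\lambda_{i,j},\qquad \chi(\beta):=\chi(F,M_\beta),\qquad y_{i,j}:=\beta_{i,j}+k_i-j.
\]
The function $\chi$ is a polynomial of degree at most $\dim F$. The relative form of Bott's theorem \cite[Chapter~4]{Wey03} gives two further facts:
\begin{itemize}[leftmargin=*]
\item for each $i$, $\chi$ is antisymmetric in $y_{i,1},\dots,y_{i,k_i}$;
\item for dominant $\beta$, we have $H^q(F,M_\beta)=H^q(X,\bigotimes_i\bS_{\beta_i}\cE_i)$ for all $q$.
\end{itemize}
Here $\bS_{\beta_i}$ is the Schur functor of highest weight $(\beta_{i,1},\dots,\beta_{i,k_i})$.

\begin{lemma}\label{lem:higher}
Let $\beta$ be dominant with $\beta_{i,k_i}\geq-d_i$ for all $i$. Then $H^q(F,M_\beta)=0$ for $q>0$. If $A-L_m$ is big for some index $m$, the condition for $i=m$ can be weakened to $\beta_{m,k_m}\geq-d_m-1$.
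\end{lemma}

\begin{proof}
By \eqref{Eqn:KF}, $M_\beta-(K_F+\Delta)$ is the sum of a nef divisor and $A$ in the first case, and of a nef divisor and $A-L_m$ in the second. Apply Kawamata--Viehweg vanishing.
\end{proof}

\begin{lemma}\label{lem:sections}
If $\beta\neq0$ is dominant and all $\beta_{i,j}\leq0$, then $H^0(F,M_\beta)=0$.
\end{lemma}

\begin{proof}
For some $m$, the bundle $\bigotimes_i\bS_{\beta_i}\cE_i$ is a direct summand of $\cG^\vee\otimes\cE_m^\vee$, where $\cG$ is a possibly empty tensor product of copies of the $\cE_i$. So a nonzero section gives a nonzero map $u:\cG\to\cE_m^\vee$ with $\cG$ nef.

Pull $u$ back to a resolution $\widetilde X$ of $X$. A nonzero section of the dual of a nef bundle has no zeros \cite[Proposition~1.16]{DPS94}. Applied to the exterior powers of $u$, this shows that $u$ has constant rank. Its image is a quotient bundle of $\cG$ and a subbundle of $\cE_m^\vee$, so the image and its dual are both nef. By \cite[Theorem~1.18]{DPS94}, it is an iterated extension of Hermitian flat bundles.

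The manifold $\widetilde X$ is rationally connected \cite{Zha06}, hence simply connected with $H^1(\widetilde X,\cO)=0$. Thus the image of $u$ is trivial. This contradicts $H^0(\widetilde X,\cE_m^\vee)=H^0(X,\cE_m^\vee)=0$.
\end{proof}

For $\beta\in\mathbb{Z}^k$ and $y_j=\beta_j+k-j$, define
\[
P_{k,r}(\beta):=C_{k,r}\prod_{j<j'}(y_j-y_{j'})\prod_{j=1}^k\prod_{h=1}^{r-k}(y_j+h),
\]
where the constant is fixed by $P_{k,r}(0)=1$. By Weyl's dimension formula and the Borel--Weil theorem, $P_{k,r}(\beta)=\dim\bS_\beta\CC^r=h^0(\Gr(k,r),\bS_\beta\cQ)$ for every partition $\beta$ with at most $k$ parts.

\begin{proposition}\label{prop:dichotomy}
We have $c\geq0$. If $c<k_i$ for all $i$, then the following hold.
\begin{enumerate}[leftmargin=*]
\item For each $m$, a general point of $F$ lies on an irreducible curve $\Gamma$ with $L_m\cdot\Gamma>0$ and $\lambda_{i,j}\cdot\Gamma=0$ for all $(i,j)\neq(m,k_m)$.
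\item $\chi(\beta)=R(\beta)\prod_iP_{k_i,r_i}(\beta_i)$ for a polynomial $R$ of degree at most $c$ with $R(0)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with a degree estimate. Let $e_1,\dots,e_s\geq 0$ be integers such that $\chi(\beta)=0$ for every dominant $\beta\neq0$ in the box $-e_i\leq\beta_{i,j}\leq0$. We claim that
\begin{equation}\label{Eqn:box}
n\geq\sum_ik_ie_i.
\end{equation}
Let $\beta$ be any weight in the box, dominant or not, with $\chi(\beta)\neq0$. For each $i$ the integers $y_{i,j}$ lie in $[-e_i,k_i-1]$, and they are distinct by antisymmetry. Sorting them in decreasing order gives a dominant weight in the box at which $\chi$ is nonzero. That weight must be $0$. So $(y_{i,j})_j$ is a permutation of $(k_i-1,\dots,0)$. Since $y_{i,j}\leq k_i-j$, we get $\beta=0$.

We also have $\chi(0)=1$ by Lemma~\ref{lem:higher}. Now enlarge the box to the grid
\[
-e_i\leq y_{i,j}\leq k_i-j.
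\]
The argument just given used only these inequalities, so $\beta=0$ is the only point of the grid at which $\chi\neq0$. Hence the iterated finite difference of $\chi$, of order $e_i+k_i-j$ in each $y_{i,j}$, is nonzero. Therefore
\[
n+\sum_i\binom{k_i}2\ \geq\ \deg\chi\ \geq\ \sum_i\left(k_ie_i+\binom{k_i}2\right),
\]
which is \eqref{Eqn:box}.

By Lemmas~\ref{lem:higher} and~\ref{lem:sections} we may take $e_i=d_i$, so $c\geq0$. If $A-L_m$ is big, we may increase $e_m$ to $d_m+1$, so $c\geq k_m$.

Assume now that $c<k_m$ for every $m$. Then $A-L_m$ is nef, hence semiample, and it is not big. So $F$ is covered by irreducible curves $\Gamma$ with $(A-L_m)\cdot\Gamma=0$. Every nef summand of $A-L_m$ has degree zero on $\Gamma$. If $\Gamma$ passes through a general point, then $L_m\cdot\Gamma=A\cdot\Gamma>0$, because $A$ is big. This proves (1).

For such a curve, $M_\beta\cdot\Gamma=\beta_{m,k_m}L_m\cdot\Gamma$. Hence $H^0(F,M_\beta)=0$ whenever $\beta_{m,k_m}<0$. Together with Lemma~\ref{lem:higher}, this shows that $\chi$ vanishes on a Zariski dense subset of each hyperplane $y_{m,k_m}=-h$ with $1\leq h\leq d_m$. By antisymmetry, $\chi$ is divisible by every $y_{m,j}+h$ and every $y_{m,j}-y_{m,j'}$ with $j\neq j'$. Comparing degrees gives (2).
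\end{proof}

\subsection{Characterizing products of Grassmannians}
We turn the Hilbert polynomial into sections by means of Fujita's $\Delta$-genus.

\begin{theorem}[\cite{Fuj75}]\label{thm:Fujita}
Let $H$ be an ample line bundle on a projective variety $Y$. If $h^0(Y,H)=\dim Y+H^{\dim Y}$, then $H$ is very ample.
\end{theorem}

\begin{lemma}\label{lem:generated}
In the setting above, let $\cE=\cE_i$ and $r=r_i$ for some $i$. Suppose that there is a constant $q$ with
\[
h^0(X,\Sym^a\cE)=\binom{a+r-1}{r-1}(1+qa)\qquad\text{for all }a\geq0.
\]
Then $\cE$ is globally generated.
\end{lemma}

\begin{proof}
Let $\xi$ be the tautological bundle on $\PP(\cE)$. The divisor $-(K_{\PP(\cE)}+\Delta)=k_i\xi-(K_X+\Delta)-L_i$ is nef and big. So $\xi=g^*H$ for a contraction $g:\PP(\cE)\to Y$ and an ample line bundle $H$, and $h^0(Y,aH)=h^0(X,\Sym^a\cE)$.

If $q=0$, then $\dim Y=r-1$, $H^{r-1}=1$ and $h^0(H)=r$. If $q\neq0$, then $\dim Y=r$, $H^r=rq$ and $h^0(H)=r+rq$. In both cases $H$ is very ample by Theorem~\ref{thm:Fujita}. Hence $\xi$ and $\cE$ are globally generated.
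\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:Products}]
The inequality is the first assertion of Proposition~\ref{prop:dichotomy}, and products of Grassmannians give equality.

Suppose that $c=0$. Then $R=1$. By Lemma~\ref{lem:higher}, $h^0(X,\Sym^a\cE_i)=\binom{a+r_i-1}{r_i-1}$. By Lemma~\ref{lem:generated}, $\cE_i$ is generated by its $r_i$-dimensional space of sections. We obtain a morphism
\[
f:X\longrightarrow G:=\prod_i\Gr(k_i,r_i)
\]
under which the $\cE_i$ are the pullbacks of the universal quotient bundles.

The varieties $X$ and $G$ have the same dimension. Since $R=1$, the line bundle $\sum_iL_i=f^*\cO_G(1,\dots,1)$ has the same Hilbert polynomial as $\cO_G(1,\dots,1)$. Comparing leading coefficients shows that $f$ is birational.

As $G$ is smooth, $D:=K_X-f^*K_G$ is effective and its support is the whole exceptional locus of $f$. On the other hand $f^*K_G=-\sum_ir_iL_i$, so $-(D+\Delta)\equiv N$ is nef. Thus $D=\Delta=0$, and $f$ is an isomorphism.
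\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Kovacs}]
As in \cite{Gho26}, we take determinants. The given inclusion is between bundles of the same rank. Its determinant is a nonzero section of a positive multiple of
\[
\det T_X-\det(\cE\otimes\cF)=-K_X-l\det\cE-k\det\cF.
\]
Since the Picard number is $1$, this divisor is nef. After exchanging $\cE$ and $\cF$ if necessary, so is $\det\cF-\det\cE$. Then $-K_X-(k+l)\det\cE$ is nef, and we are in the equality case of Theorem~\ref{Theorem:Products}.
\end{proof}

\subsection{Characterizing hyperplane sections}
We now prove Theorem~\ref{Theorem:Main}. Here $s=1$, $\Delta=0$, and we drop the index $i$. Thus $L=\det\cE$ is ample, $X$ is Fano, $d=r-k\geq1$ and $n=kd+c$ with $0\leq c<k$.

The case $c=0$, and with it the case $k=1$, follows from Theorem~\ref{Theorem:Products}. For the rest of the proof we assume
\[
k\geq2,\qquad 1\leq c\leq k-1,
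\]
and, by induction, that Theorem~\ref{Theorem:Main} holds for bundles of rank $k-1$.

A \emph{line} is a rational curve of $L$-degree $1$. Families of lines are unsplit. On every line $\cE$ splits as $\cO(1)\oplus\cO^{\oplus(k-1)}$. We need three results on rational curves.

\begin{theorem}[{\cite[IV.3.13 and IV.4.16]{Kol96}}]\label{thm:quotient}
Let $\cH$ be an unsplit covering family of rational curves on a projective manifold $X$. There is an almost holomorphic map $X\dashrightarrow B$ whose general fibres are the equivalence classes for the relation of being joined by a chain of $\cH$-curves. Every curve contained in an equivalence class is numerically proportional to the curves of $\cH$.
\end{theorem}

\begin{theorem}[\cite{Occ06}]\label{thm:Occhetta}
Let $Z$ be a projective manifold with $m\geq 1$ numerically independent unsplit covering families of rational curves, of anticanonical degrees $n_1+1,\dots,n_m+1$. If $\sum_jn_j=\dim Z$, then $Z\cong\PP^{n_1}\times\dots\times\PP^{n_m}$.
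\end{theorem}

\begin{theorem}[{\cite{HM98}, \cite[\S2]{Hwa01}}]\label{thm:HM}
Let $X$ be a Fano manifold of Picard number $1$ with a minimal covering family of rational curves. For general $x$, let $\widehat{\mathcal C}_x\subseteq T_xX$ be the cone of tangent vectors to the curves of the family through $x$, and let $W_x$ be its linear span. Suppose that $\bigwedge^2W_x$ is spanned by the elements $v\wedge w$, with $v$ a general point of $\widehat{\mathcal C}_x$ and $w$ tangent to $\widehat{\mathcal C}_x$ at $v$. Then $W_x=T_xX$.
\end{theorem}

Let $g:\PP(\cE)\to Y$ be the contraction defined by $\xi=\lambda_1$. By Lemma~\ref{lem:higher} and Proposition~\ref{prop:dichotomy},
\begin{equation}\label{Eqn:Sym}
h^0(X,\Sym^a\cE)=\binom{a+r-1}{r-1}R(a,0,\dots,0)\qquad(a\geq0).
\end{equation}
So $\dim Y=r-1+b$, where $b$ is the degree of $R(a,0,\dots,0)$ in $a$. If $b=0$, then Lemma~\ref{lem:generated} gives a morphism $X\to\Gr(k,r)$, which is finite because $L$ is ample. This contradicts $c>0$. Hence $b\geq1$.

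Let $X'$ be a general fibre of $g$, and let $\cE'$ be the restriction to $X'$ of the kernel of $\cE\to\xi$.

\begin{lemma}\label{lem:fibre}
One of the following holds.
\begin{enumerate}[leftmargin=*]
\item $c-b=0$ and $(X',\cE')\cong(\Gr(k-1,r-1),\cQ)$.
\item $c-b=k-2$, $X'$ is a hyperplane section of $\Gr(k-1,r)$ and $\cE'\cong\cQ|_{X'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variety $X'$ is smooth and connected, of dimension $n+k-1-\dim Y=(k-1)d+c-b$. Since $\xi$ is trivial on $X'$, the map $X'\to X$ is finite. So $\det\cE'=L|_{X'}$ is ample, and
\begin{equation}\label{Eqn:fibre}
-K_{X'}=\big((r-1)L+N\big)|_{X'}.
\end{equation}
The bundle $\cE'\cong\cE'\otimes\xi$ is a quotient of $\bigwedge^2\cE|_{X'}$, hence nef.

The preimage of $X'$ in $F$ is $\Fl(\cE')$. It is covered by the curves $\Gamma$ of Proposition~\ref{prop:dichotomy}(1), because these satisfy $\xi\cdot\Gamma=0$. A nonzero section of $\cE'^\vee$ would give a nonzero section of $\lambda_{k-1}-L$ on $\Fl(\cE')$. This line bundle is negative on $\Gamma$. Thus $H^0(X',\cE'^\vee)=0$.

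Finally, $c-b<k-1$. So the induction hypothesis applies to $(X',\cE')$, with $r-1$ in place of $r$.
\end{proof}

\begin{lemma}\label{lem:Picard}
The Picard number of $X$ is $1$, and $-K_X=rL$.
\end{lemma}

\begin{proof}
In $\Gr(k-1,m)$, the quotients that dominate a fixed quotient of rank $k-2$ form a linear space $\PP^{m-k+1}$. By Lemma~\ref{lem:fibre}, a general point of $F$ therefore lies on a rational curve with $L$-degree $1$ on which $\lambda_1,\dots,\lambda_{k-1}$ are trivial. By \eqref{Eqn:fibre}, $N$ has degree zero on it. Choose an irreducible family $\cH$ of lines on $X$ whose lifts of this kind cover $F$.

Let $X_1$ be a general fibre of the map $X\dashrightarrow B$ of Theorem~\ref{thm:quotient}. Then $-K_{X_1}=(rL+N)|_{X_1}$. The lifted lines cover $\Fl(\cE|_{X_1})$, so $H^0(X_1,\cE^\vee)=0$ as in the previous proof. Theorem~\ref{Theorem:Products} gives $\dim X_1\geq kd$. Hence $\dim B\leq c<r-1$.

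We may take $B$ projective, with a family of cycles $\mathcal U\to B$ whose general members are the general fibres. The map $\mathcal U\to X$ is surjective. Since $\cH$ is unsplit, every member of the family lies in a single equivalence class.

Consider any extremal ray of $X$. Its length is at least $r$, so by the Ionescu--Wi\'sniewski inequality \cite{Wis91} its contraction maps a subvariety $Z$ of dimension at least $r-1$ to a point. Choose a subvariety of $\mathcal U$ that maps generically finitely onto $Z$. As $\dim Z>\dim B$, it is covered by curves contracted to points of $B$. So $Z$ contains a curve lying in one equivalence class. By Theorem~\ref{thm:quotient}, the ray is spanned by the class of $\cH$.

Thus $X$ has only one extremal ray. Since $N$ has degree zero on $\cH$, we get $N=0$.
\end{proof}

\begin{proposition}\label{prop:b}
We have $b=1$.
\end{proposition}

\begin{proof}
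Suppose that $b\geq2$. Then $c-b\leq k-3$. By Lemma~\ref{lem:fibre}, $k\geq3$ and $X'\cong\Gr(k-1,r-1)$.

Let $x\in X$ be general, and let $K$ be the space of lines with a marked point mapping to $x$. All these lines are free, so $K$ is smooth and projective of pure dimension $r-2$. The tangent map $\tau$ from $K$ to the space of lines in $T_xX$ is a finite morphism \cite{Keb02}. Hence $\psi:=\tau^*\cO(1)$, the cotangent line at the marked point, is ample. Taking the fibre at $x$ of the summand $\cO(1)$ of $\cE$ defines a morphism
\[
\mu:K\longrightarrow\{\text{lines in }\cE_x\}\cong\PP^{k-1}.
\]

Let $e\in\PP(\cE_x)$ be a general rank one quotient, and take for $X'$ the fibre of $g$ through $e$. Let $D\subset K$ be the preimage under $\mu$ of the hyperplane defined by $\ker e$. It is smooth by Bertini's theorem. A line belongs to $D$ exactly when $e$ extends to a trivial quotient of $\cE$ along it, and the extension is then unique. In other words, $D$ consists of the lines that lift to lines of $X'$ through $e$. The latter form $\PP^{k-2}\times\PP^{d-1}$. We get a bijective morphism, hence an isomorphism,
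\[
\PP^{k-2}\times\PP^{d-1}\cong D,\qquad\text{with}\qquad \psi|_D=\cO(1,1),\quad \cO(D)|_D=\cO(1,0).
\]
As $D$ is connected, there is exactly one component $K^0$ of $K$ on which $\mu$ is nonconstant, and it contains $D$.

Let $\ell_1$ be a line in the first factor of $D$. If $d\geq2$, let $\ell_2$ be a line in the second. These curves are free in $K^0$ and have $\psi$-degree $1$, so they generate unsplit covering families. By adjunction their anticanonical degrees are $k$ and $d$. They are numerically independent, since $D\cdot\ell_1=1$ and $D\cdot\ell_2=0$. By Theorem~\ref{thm:Occhetta},
\[
(K^0,\psi)\cong\big(\PP^{k-1}\times\PP^{d-1},\cO(1,1)\big).
\]

By its uniqueness, $K^0$ is the full space of curves through $x$ of a single covering family of lines. For this family, $\widehat{\mathcal C}_x$ is the image of the cone of decomposable tensors under a linear map $\CC^k\otimes\CC^d\to T_xX$ with image $W_x$. The elements
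\[
(u\otimes v)\wedge(u\otimes v')\qquad\text{and}\qquad(u\otimes v)\wedge(u'\otimes v)
\]
span the two summands $\Sym^2\CC^k\otimes\bigwedge^2\CC^d$ and $\bigwedge^2\CC^k\otimes\Sym^2\CC^d$ of $\bigwedge^2(\CC^k\otimes\CC^d)$. By Lemma~\ref{lem:Picard} and Theorem~\ref{thm:HM}, $W_x=T_xX$. Hence $n\leq kd$, which contradicts $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:Main}]
By \eqref{Eqn:Sym}, Proposition~\ref{prop:b} and Lemma~\ref{lem:generated}, the bundle $\cE$ is globally generated. The proof of that lemma also shows that $Y$ is an $r$-dimensional subvariety of $\PP(H^0(X,\cE))$.

Let $X_0\subset X$ be the common zero locus of $d$ general sections of $\cE$. It is smooth of pure dimension $c$, or empty. The Koszul complex $\bigwedge^\bullet\big((\cE^\vee)^{\oplus d}\big)$ resolves $\cO_{X_0}$. Its $j$-th term is a direct sum of bundles $\bS_\beta\cE$ with all entries of $\beta$ in $[-d,0]$ and with sum $-j$. For $j>0$ these have no cohomology, by Lemmas~\ref{lem:higher} and~\ref{lem:sections}. Thus $H^0(\cO_{X_0})=\CC$, so $X_0$ is nonempty and connected.

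By adjunction, $-K_{X_0}=kL|_{X_0}$. Since $1\leq c\leq k-1$, Theorem~\ref{Thm:KO} gives
\[
c=k-1\qquad\text{and}\qquad(X_0,L)\cong(\PP^{k-1},\cO(1)).
\]

A nef bundle of rank $k$ on $\PP^{k-1}$ with first Chern class $1$ is either $\cO(1)\oplus\cO^{\oplus(k-1)}$ or $T_{\PP^{k-1}}(-1)\oplus\cO$ \cite{PSW92}. These agree if $k=2$. The image of $\PP(\cE|_{X_0})$ under $g$ lies in a general linear section of $Y$ of codimension $d$, so it has dimension at most $k$. For the first of the two bundles, this image would have dimension $2k-2$. Hence $\cE|_{X_0}\cong T_{\PP^{k-1}}(-1)\oplus\cO$ for every $k\geq2$, and $\chi(\cE|_{X_0})=k+1$.

Now tensor the Koszul complex with $\cE$. By Pieri's rule, all the summands $\bS_\beta\cE$ that occur have $-d\leq\beta_k\leq-1$, apart from $\cE$ itself for $j=0$ and $d$ copies of $\cO_X$ for $j=1$. By Proposition~\ref{prop:dichotomy}(2), the former have Euler characteristic zero. Therefore
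\[
k+1=\chi(\cE|_{X_0})=h^0(X,\cE)-d,\qquad\text{that is,}\qquad h^0(X,\cE)=r+1.
\]
We obtain a finite morphism $f:X\to\Gr(k,r+1)$ with $f^*\cQ=\cE$. Its target has dimension $k(d+1)=n+1$.

The class $c_k(\cQ)^d$ is that of a linear $\PP^k$ in $\Gr(k,r+1)$, and
\[
f_*[X]\cdot c_k(\cQ)^d\cdot c_1(\cQ)^{k-1}=L^{k-1}\cdot X_0=1.
\]
So $f_*[X]$ is the hyperplane class. This means that $f(X)$ is a reduced hyperplane section and $X$ is its normalization. Since $\omega_{f(X)}=\cO(-r)$ and $K_X=-rL$, the conductor divisor is linearly equivalent to zero, hence is zero. The hypersurface $f(X)$ is therefore normal, and $f$ is an embedding.
\end{proof}

\begin{remark}\label{rem:trivial}
Let $X$ be a Fano manifold with $-K_X-rL$ nef, where $L$ is ample and $r\geq2$. Let $\cE$ be any nef bundle with $\det\cE=L$. A nonzero map $\cE\to\cO_X$ is surjective by \cite[Proposition~1.16]{DPS94}. Its kernel $\cE'$ is a quotient of $\bigwedge^2\cE$, hence nef. Kawamata--Viehweg vanishing on $\PP(\cE')$ gives $H^1(X,\cE')=0$, so the map splits.

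Consequently, $\cE$ is the direct sum of a trivial bundle and a nef bundle of some rank $k$ with no trivial quotient. By Theorem~\ref{Theorem:Main}, $k(r-k+1)\leq\dim X$ unless $k\geq r$ or $X$ is a Grassmannian or a hyperplane section of one.
\end{remark}

\end{document}
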